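\documentclass[12pt,a4paper,leqno]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\E}{\mathrm e}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}

\title{Linear response and moderate deviations:\\ a short proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson proved that exponential moments of a splittable stationary
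random field have quadratic logarithmic asymptotics, and deduced moderate
deviations. A short proof of his theorem is given here, starting from
the definition. The integral over a box is coupled with a sum of
independent integrals, and the error is bounded by a single
recursion.
\end{abstract}

\tableofcontents

\section{Introduction, and the theorem stated}\label{sect1}

Splittable random fields were introduced in \cite{II}; the definition is
recalled at the end of this section. We write $X(B)$ for the integral
$\int_B X_t\,\mathrm dt$ of a field over a box. Our aim is the main
result of \cite{III}, which is Theorem 1.1 there.

\begin{theorem}[\emph{linear response}]\label{main}
Let $X$ be a splittable centered stationary random field on $\R^d$,
$d\ge1$. There is $\si\in[0,\infty)$ such that, for
$B=[0,r_1]\times\dots\times[0,r_d]$ and $v=r_1\cdots r_d$,
\[
\frac1{v\la^2}\log\Ex\exp\la X(B)\to\frac{\si^2}2
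\]
as
\begin{equation}\label{regime}
\min(r_1,\dots,r_d)\to\infty\,,\qquad \la\log^d v\to0\,,\qquad\la\ne0\,.
\end{equation}
\end{theorem}

The ratios of the sides are unrestricted, and \eqref{regime} forces
$\la\to0$. In \cite{III} the distribution of $X(B)$ is also assumed to
depend measurably on $r_1,\dots,r_d$; we do not need this.

\begin{corollary}[\emph{moderate deviations}]\label{mdp}
If $\si>0$, then
\[
\frac1{c^2}\log\mathbb P\bigl(X(B)\ge c\si\sqrt v\,\bigr)\to-\frac12
\]
as $\min(r_1,\dots,r_d)\to\infty$, $c\to\infty$ and $(c\log^d v)^2/v\to0$.
\end{corollary}

\begin{corollary}\label{clt}
As $\min(r_1,\dots,r_d)\to\infty$, the variable $X(B)/\sqrt v$ tends in
distribution to $N(0,\si^2)$.
\end{corollary}

\emph{Earlier work.}
Halving boxes, paying for each cut by H\"older's inequality, and
induction in the dimension are Tsirelson's ideas \cite{T08,I,II,III}. So
is the comparison with a fixed scale that is later sent to infinity
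\cite[Sect.~1]{T08}. The proof in \cite{III} iterates inequalities
between cumulant generating functions. It treats upper and lower bounds
separately, each in two ranges of $\la$, and reconciles different boxes
through Cauchy's functional equation. It also relies on the upper bound
of \cite{II}, whose calculations are adapted to test functions in
\cite{IV}.

We estimate the error of a coupling instead, which serves the upper and
the lower bound at once. The error is measured by two parameters that
simply add, by a lemma of Merlev\`ede, Peligrad and Rio
\cite[Lemma 3]{MPR11}; they apply it to mixing sequences there and in
\cite{MPR09}. The first parameter accumulates a geometric series, the
second accumulates $\log^d v$, and no division into ranges of $\la$
arises. All large boxes are compared with the same cube, so no
functional equation arises either. We use no result of
\cite{T08,I,II,III,IV}, and we prove the lemma of \cite{MPR11} below.

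\smallskip
\emph{The definitions} (from \cite[Sect.~1]{II}).
A \emph{box} in $\R^d$ is a product of $d$ compact intervals of positive
length. A \emph{centered random field} on $\R^d$ is a family of integrable
random variables $X(B)$ of mean zero, indexed by boxes, such that
$X(B)=X(B^-)+X(B^+)$ a.s.\ whenever a hyperplane $t_k=r$ cuts $B$ into
boxes $B^-,B^+$. For $d=0$ there is just one box, and a field is one
centered random variable. Of \emph{stationarity} we use only that the
distribution of $X(B+s)$ is the same for all $s\in\R^d$.

A \emph{split} of $X$ consists of three fields $X^0,X^-,X^+$ on one
probability space, each distributed as $X$, with $X^-$ independent of
$X^+$. For $k\in\{1,\dots,d\}$ and $x<r<y$, its \emph{leak} is the
centered random field on $\R^{d-1}$ given by
\begin{equation}\label{leak}
Y(A)=X^-([x,r]\times_k A)+X^+([r,y]\times_k A)-X^0([x,y]\times_k A)\,,
\end{equation}
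where $\times_k$ inserts the interval as the $k$-th factor.

\begin{definition}\label{def}
Uniform splittability of a family $(X_i)_{i\in I}$ of centered random
fields on $\R^d$ is defined recursively. For $d=0$ it means that
$\sup_i\Ex\exp\eps|X_i|\le2$ for some $\eps>0$. For $d\ge1$ it means that

(a) for some box $B_0$ and some $\eps>0$ we have
$\Ex\exp\eps|X_i(B_0+s)|\le2$ for all $i\in I$ and $s\in\R^d$;

(b) one can choose a split of $X_i$ for each triple $(i,k,r)$ so that the
leaks \eqref{leak}, indexed by all $(i,k,x,r,y)$, form a uniformly
splittable family on $\R^{d-1}$.

A field is \emph{splittable} if the family consisting of this field alone
is uniformly splittable.
\end{definition}

The theorem and both corollaries are proved in Sect.~\ref{sect4}.

\section{Two-parameter bounds}\label{sect2}

All random variables and distributions in this section have mean zero.
We put $f_Z(\la)=\log\Ex\E^{\la Z}$. By Jensen's inequality,
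$f_Z(\la)\in[0,\infty]$. By H\"older's inequality,
\begin{equation}\label{holder}
f_{Z_1+Z_2}(\la)\le\theta_1f_{Z_1}(\la/\theta_1)+\theta_2f_{Z_2}(\la/\theta_2)
\quad\text{if }\theta_1,\theta_2>0,\ \theta_1+\theta_2=1\,.
\end{equation}
For $a,b>0$ we call $Z$, and also its distribution, \emph{$(a,b)$-small}
if
\[
f_Z(\la)\le\frac{a^2\la^2}{1-b|\la|}\quad\text{whenever }b|\la|<1\,.
\]
This is the usual sub-gamma condition of Bernstein's inequality. It is
preserved when $a$ or $b$ is increased, and when $Z$ is replaced by $-Z$.

\begin{lemma}\label{small}
(a) If $\Ex\E^{\eps|Z|}\le2$, then $Z$ is $(1/\eps,1/\eps)$-small.

(b) A sum of $n$ independent $(a,b)$-small variables is
$(a\sqrt n,b)$-small.

(c) If $Z_1,Z_2$ are independent and $Z_1+Z_2$ is $(a,b)$-small, then so
are $Z_1$ and $Z_2$.

(d) \cite[Lemma 3]{MPR11} If $Z_j$ is $(a_j,b_j)$-small for $j=1,2$,
then $Z_1+Z_2$ is $(a_1+a_2,b_1+b_2)$-small, however $Z_1$ and $Z_2$
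depend on each other.
\end{lemma}

\begin{proof}
Item (a). We have $\Ex|\eps Z|^n/n!\le\Ex\E^{\eps|Z|}-1\le1$ for $n\ge1$.
Hence $f_Z(\la)\le\Ex\E^{\la Z}-1\le\sum_{n\ge2}(|\la|/\eps)^n$.

Items (b), (c). The functions $f_Z$ are nonnegative, and add for
independent variables.

Item (d). Let $a=a_1+a_2$, $b=b_1+b_2$ and $b|\la|<1$. The numbers
$\theta_j=b_j|\la|+\frac{a_j}a(1-b|\la|)$ satisfy $\theta_j>b_j|\la|$ and
$\theta_1+\theta_2=1$. By \eqref{holder},
\[
f_{Z_1+Z_2}(\la)\le\sum_{j=1}^2\frac{a_j^2\la^2}{\theta_j-b_j|\la|}
=\sum_{j=1}^2\frac{a_ja\la^2}{1-b|\la|}=\frac{a^2\la^2}{1-b|\la|}\,.\qedhere
\]
\end{proof}

Two distributions $\mu,\nu$ on $\R$ are \emph{$(a,b)$-close} if there are
random variables $U\sim\mu$ and $V\sim\nu$ on one probability space such
that $U-V$ is $(a,b)$-small. This relation is symmetric. A distribution is
$(a,b)$-small exactly when it is $(a,b)$-close to the unit mass $\de_0$.

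\begin{lemma}\label{close}
(a) If $\mu,\nu$ are $(a_1,b_1)$-close and $\nu,\rho$ are
$(a_2,b_2)$-close, then $\mu,\rho$ are $(a_1+a_2,b_1+b_2)$-close.

(b) If $\mu_j,\nu_j$ are $(a,b)$-close for $j=1,2$, then the convolutions
$\mu_1*\mu_2$ and $\nu_1*\nu_2$ are $(a\sqrt2,b)$-close.
\end{lemma}

\begin{proof}
Item (a). We glue the two couplings in the standard way. Sample
$V\sim\nu$, and then sample $U\sim\mu$ and $W\sim\rho$ from their
conditional distributions given $V$ in the first and the second coupling,
respectively. Apply Lemma \ref{small}(d) to $U-W=(U-V)+(V-W)$.

Item (b). Take the two couplings independent and apply
Lemma \ref{small}(b).
\end{proof}

\section{Single-cut and multi-cut bounds}\label{sect3}

For $\al\in\{0,1,2,\dots\}^d$ let $|\al|=\al_1+\dots+\al_d$ (which is $0$
if $d=0$). An \emph{$\al$-box} is a box, placed anywhere, whose sides have
lengths $2^{\al_1},\dots,2^{\al_d}$. The next bound is a form of
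\cite[Theorem 1.5]{II}. Stationarity is not assumed in this section.

\begin{proposition}\label{upper}
Given a uniformly splittable family $(X_i)_{i\in I}$ on $\R^d$, there is
$C$ such that $X_i(B)$ is
\[
\bigl(C2^{|\al|/2},\,C(|\al|+1)^d\bigr)\text{-small}
\]
for all $i$, all $\al$, and all boxes $B$ contained in an $\al$-box.
\end{proposition}

We argue by induction in $d$. The case $d=0$ is Lemma \ref{small}(a). Let
$d\ge1$, and let $C_1$ be the constant that the proposition, in dimension
$d-1$, assigns to the family of leaks.

We fix $i$ and write $\mu_B$ for the distribution of $X_i(B)$; no constant
below depends on $i$. An intersection of boxes may have empty interior.
We admit such a set as a \emph{degenerate} box $B$, with $\mu_B=\de_0$.

\begin{lemma}\label{cut}
Let $B$ lie in an $\al$-box, and let $B^-=B\cap\{t_k\le r\}$,
$B^+=B\cap\{t_k\ge r\}$. Then $\mu_B$ and $\mu_{B^-}*\mu_{B^+}$ are
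\[
\bigl(C_12^{(|\al|-\al_k)/2},\,C_1(|\al|+1)^{d-1}\bigr)\text{-close}.
\]
\end{lemma}

\begin{proof}
If $B^-$ or $B^+$ is degenerate, the two distributions coincide.
Otherwise $B=[x,y]\times_kA$ with $x<r<y$. In the split chosen for
$(i,k,r)$ we have $X^0(B)\sim\mu_B$ and
$X^-(B^-)+X^+(B^+)\sim\mu_{B^-}*\mu_{B^+}$. These two variables differ by
the leak $Y(A)$. The box $A\subset\R^{d-1}$ lies in an $\al'$-box with
$|\al'|=|\al|-\al_k$, so the induction hypothesis gives the claim.
\end{proof}

The argument for the next lemma is that of \cite[Lemmas 2.9, 2.12]{II}.

\begin{lemma}\label{unit}
There is $C_2$ such that $\mu_B$ is $(C_2,C_2)$-small whenever all sides
of $B$ are at most $1$.
\end{lemma}

\begin{proof}
Take $B_0$ and $\eps$ from Definition \ref{def}(a), and let $h$ be the
shortest side of $B_0$. Lemma \ref{cut} gives $K$ such that $\mu_B$ and
$\mu_{B^-}*\mu_{B^+}$ are $(K,K)$-close for every cut of every box $B$
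lying in a translate of $B_0$. If such a $\mu_B$ is $(a,a)$-small, then
$\mu_{B^-}$ is $(a+K,a+K)$-small, by Lemma \ref{close}(a) with
$\rho=\de_0$ and Lemma \ref{small}(c).

A box with sides at most $h$ is obtained, by at most $d$ such steps, from
the translate of $B_0$ that has the same lowest corner. By Lemma
\ref{small}(a), its distribution is therefore $(K',K')$-small, where
$K'=1/\eps+dK$. A box with sides at most $1$ is divided by a grid into
$N=\lceil1/h\rceil^d$ boxes with sides at most $h$. By additivity and
Lemma \ref{small}(d), we may take $C_2=NK'$.
\end{proof}

Now we iterate the cuts. Fix an integer $m\ge0$. An $\al$-box $D$ with all
$\al_k\ge m$ is tiled by a grid of cubes $Q$ of side $2^m$. For a box
$B\subset D$, let $\nu_{B,D}$ be the convolution of the distributions
$\mu_{B\cap Q}$ over all these cubes.

\begin{lemma}\label{cuts}
The distributions $\mu_B$ and $\nu_{B,D}$ are
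\[
\bigl(4dC_12^{(|\al|-m)/2},\,C_1(|\al|+1)^d\bigr)\text{-close}.
\]
\end{lemma}

\begin{proof}
Let
\[
s_\al=\sum_{k=1}^d\sum_{j=m}^{\al_k}2^{-j/2}\,;\qquad\text{then}\quad
0<s_\al\le\frac{d\,2^{-m/2}}{1-2^{-1/2}}\le4d\,2^{-m/2}\,.
\]
We show by induction in $|\al|$ that $\mu_B$ and $\nu_{B,D}$ are
$\bigl(C_12^{|\al|/2}s_\al,\,C_1(|\al|+1)^d\bigr)$-close, for all $D$ and
all $B\subset D$, degenerate or not.

If all $\al_k=m$, then $\nu_{B,D}=\mu_B$. Otherwise choose $k$ with
$\al_k>m$ and halve the $k$-th side of $D$. The halves $D^-,D^+$ are
$\be$-boxes, where $\be$ is $\al$ with $\al_k$ lowered by $1$. Put
$B^\pm=B\cap D^\pm$. Then $\nu_{B,D}=\nu_{B^-,D^-}*\nu_{B^+,D^+}$. Since
$|\be|+1=|\al|$, the claim for $\be$ and Lemma \ref{close}(b) show that
\[
\mu_{B^-}*\mu_{B^+}\ \text{ and }\ \nu_{B,D}\quad\text{are }
\bigl(C_12^{|\al|/2}s_\be,\,C_1|\al|^d\bigr)\text{-close}.
\]
We combine this with Lemma \ref{cut} by means of Lemma \ref{close}(a).
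The parameters add up as required, because
\[
s_\be+2^{-\al_k/2}=s_\al\,,\qquad
|\al|^d+(|\al|+1)^{d-1}\le(|\al|+1)^d\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Prop.~\ref{upper}]
Let $B$ lie in an $\al$-box $D$, and take $m=0$. Then $\nu_{B,D}$ is a
convolution of $2^{|\al|}$ distributions, each $(C_2,C_2)$-small by Lemma
\ref{unit}. So it is $(C_22^{|\al|/2},C_2)$-small by Lemma \ref{small}(b).
Lemma \ref{cuts} and Lemma \ref{close}(a), with $\rho=\de_0$, give the
claim with $C=4dC_1+C_2$.
\end{proof}

The induction is complete. In particular, Lemma \ref{cuts} holds for every
uniformly splittable family in every dimension $d\ge1$.

\section{Quadratic approximation based on Sect.~\ref{sect3}}\label{sect4}

\begin{proof}[Proof of Theorem \ref{main}]
All limits are taken in the regime \eqref{regime}, unless stated
otherwise. Let $L^-\le L^+$ be the lower and the upper limit of
$f_{X(B)}(\la)/(v\la^2)$; both lie in $[0,\infty]$. We have to show that
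they are finite and equal.

Fix an integer $m\ge0$ and put
\[
\si_m^2=2^{-md}\,\Ex X([0,2^m]^d)^2\,,\qquad\eta_m=4dC_12^{(d-m)/2}\,.
\]
By Prop.~\ref{upper}, $\si_m$ is finite. When all $r_k\ge2^m$, let
$\al_k=\lceil\log_2r_k\rceil$ and
$D=[0,2^{\al_1}]\times\dots\times[0,2^{\al_d}]$, so that $B\subset D$ and
$2^{|\al|}\le2^dv$. Lemma \ref{cuts} provides random variables
\[
T=S+R\,,\qquad T\sim\mu_B\,,\quad S\sim\nu_{B,D}\,,
\]
where $R$ is $(\eta_m\sqrt v,b)$-small with $b=C_1(|\al|+1)^d$. Here
$b=O(\log^dv)$, so $b\la\to0$. Consequently, for each fixed $u\in\R$,
\begin{equation}\label{R}
\limsup\frac{f_R(u\la)}{v\la^2}\le u^2\eta_m^2\,.
\end{equation}

Next, $f_S$ is the sum of the functions $f_{X(B\cap Q)}$ over the cubes
$Q$ that meet the interior of $B$. There are
$\prod_k\lceil2^{-m}r_k\rceil$ such cubes, and
$\prod_k\lfloor2^{-m}r_k\rfloor$ of them lie in $B$. Both numbers are
$(1+o(1))2^{-md}v$. By stationarity, the cubes lying in $B$ all contribute
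the same function. It is finite near $0$ by Prop.~\ref{upper}, so by
Taylor's formula it equals $\frac122^{md}\si_m^2\la^2+o(\la^2)$ as
$\la\to0$. Each of the remaining $o(v)$ cubes contributes $O(\la^2)$,
uniformly, by Prop.~\ref{upper} for the multiindex $(m,\dots,m)$. Thus,
for each fixed $u\in\R$,
\begin{equation}\label{S}
\lim\frac{f_S(u\la)}{v\la^2}=\frac{u^2\si_m^2}2\,.
\end{equation}

Fix $\theta\in(0,1)$. Inequality \eqref{holder}, applied to $T=S+R$ and
to $S=T-R$, gives
\begin{align*}
f_T(\la)&\le\theta f_S\Bigl(\frac\la\theta\Bigr)
 +(1-\theta)f_R\Bigl(\frac\la{1-\theta}\Bigr)\,,\\
f_S(\theta\la)&\le\theta f_T(\la)
 +(1-\theta)f_R\Bigl(\frac{-\theta\la}{1-\theta}\Bigr)\,.
\end{align*}
Divide by $v\la^2$, and take the upper limit in the first line and the
lower limit in the second. Since $f_T=f_{X(B)}$, \eqref{R} and \eqref{S}
yield
\begin{equation}\label{two}
L^+\le\frac1\theta\cdot\frac{\si_m^2}2+\frac{\eta_m^2}{1-\theta}\,,\qquad
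\frac{\si_m^2}2\le\frac1\theta L^-+\frac{\eta_m^2}{1-\theta}\,.
\end{equation}
The first inequality shows that $L^+<\infty$. Together they give
\[
L^+\le\frac{L^-}{\theta^2}+\Bigl(1+\frac1\theta\Bigr)\frac{\eta_m^2}{1-\theta}\,.
\]
The numbers $L^\pm$ depend on neither $m$ nor $\theta$. Letting
$m\to\infty$, so that $\eta_m\to0$, and then $\theta\to1$, we obtain
$L^+\le L^-$.
\end{proof}

\begin{remark}
The proof also identifies $\si$. Since
$\inf_\theta\bigl(\frac{x^2}\theta+\frac{y^2}{1-\theta}\bigr)=(x+y)^2$ for
$x,y\ge0$, \eqref{two} gives $|\si-\si_m|\le\sqrt2\,\eta_m=O(2^{-m/2})$.
\end{remark}

The corollaries follow as in \cite{I,III}. It is enough to prove them
along sequences.

\begin{proof}[Proof of Corollary \ref{mdp}]
We use a special case of the G\"artner--Ellis theorem
\cite[Sect.~2.3]{DZ}: if $s_n\to\infty$ and
$s_n^{-1}\log\Ex\exp(s_nu\xi_n)\to u^2/2$ for every $u\in\R$, then
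$s_n^{-1}\log\mathbb P(\xi_n\ge1)\to-1/2$. Along the given sequence take
$s_n=c^2$ and $\xi_n=X(B)/(c\si\sqrt v)$. For $u\ne0$ the hypothesis is
Theorem \ref{main} with $\la=uc/(\si\sqrt v)$, which satisfies
\eqref{regime}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clt}]
Theorem \ref{main} with $\la=u/\sqrt v$ gives
$\Ex\exp\bigl(uX(B)/\sqrt v\bigr)\to\exp(\si^2u^2/2)$ for every $u\in\R$.
Convergence of moment generating functions on a neighborhood of $0$
implies convergence in distribution \cite{Cu}.
\end{proof}

\end{document}
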